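\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Schur's exponent conjecture and the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $e_{q,c}$ be the order of
$b^{-q}a^{-q}(ab)^{q}$ in the Schur multiplier of the largest group of exponent
$q$ and class at most $c$ on two generators $a,b$. Vaughan-Lee proved in 2021
that $e_{q,p^{2}-p-1}$ divides $p$. We give a short proof which needs no
commutator collection. When $q^{th}$ powers are central the power map is a
trace on the group ring, and we apply this trace to a truncated logarithm. The
result is that $e_{q,c}$ divides $\operatorname{lcm}(1,2,\ldots,c+1)$ for every
$c$, so that $e_{q,c}$ divides $p$ for all $c\leq p^{2}-2$.

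We also show that, for fixed $p$ and $c$, the number $e_{q,c}$ is the same for
all $q>c$. This replaces the long calculations by which Vaughan-Lee extended
his computed values for small powers of $2$ and $3$ to all higher powers.
\end{abstract}

\section{Introduction}

Schur's exponent conjecture asserts that $\exp M(G)$ divides $\exp G$, where
$M(G)$ is the Schur multiplier of the finite group $G$. It fails in exponent 4
\cite{bayes74} and in exponents 5 and 9 \cite{vlee1}, and the problem now is to
find out how large $\exp M(G)$ can be.

Suppose that $G=F/R$ is a finite $p$-group, with $F$ free, and put
$H=F/[F,R]$. The derived group $H^{\prime}$ is a finite $p$-group by a theorem
of Schur, and it contains $M(G)=(R\cap F^{\prime})/[F,R]$. If $G$ has exponent
$q$ and class at most $c$, then $H$ has class at most $c+1$ and its $q^{th}$
powers are central. Taking $F$ free on $a,b$ and $R=F^{q}\gamma_{c+1}(F)$, with
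$c\geq1$, we get the group $G=R(2,q;c)$, and $H$ becomes
\[
H_{q,c}=F/[F,F^{q}]\gamma_{c+2}(F).
\]
This is the largest two generator group of class at most $c+1$ with central
$q^{th}$ powers. Write $e_{q,c}$ and $f_{q,c}$ for the orders in $H_{q,c}$ of
$b^{-q}a^{-q}(ab)^{q}$ and $[b,a]$. Both are powers of $p$.

The interest of $e_{q,c}$ comes from an argument of Moravec
\cite{moravec2007}, made explicit in \cite{vlee2}. For any $G$ of exponent $q$
and class at most $c$, each two generator subgroup of $H$ is an image of
$H_{q,c}$. So $h\mapsto h^{qe_{q,c}}$ is a homomorphism from $H$ to its centre.
It must kill $H^{\prime}$, and hence $\exp M(G)$ divides $qe_{q,c}$. The main
general result of \cite{vlee2}, Theorem 4 there, is the following bound.

\begin{theorem}
[Vaughan-Lee, 2021]For every prime $p$ and every power $q$ of $p$, the number
$e_{q,p^{2}-p-1}$ is a divisor of $p$.
\end{theorem}

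Vaughan-Lee uses Hall's collection process to expand $[y^{q},x]$, bounds the
exponent of $\gamma_{p}(H)$ by an induction along the lower central series,
bounds the exponent of $H^{\prime}$ by a second expansion, and then expands
$(ab)^{pq}$. The prime 2 is treated separately. We obtain the theorem from one
identity, $\operatorname{tr}\log(gh)=\operatorname{tr}\log
g+\operatorname{tr}\log h$, without estimating the order of any commutator.
The only loss comes from clearing the denominators in the logarithmic series.
Let $L(d)=\operatorname{lcm}(1,2,\ldots,d)$.

\begin{theorem}
Let $n\geq1$ and $d\geq2$, and let $H$ be a nilpotent group of class at most
$d$ in which all $n^{th}$ powers are central. Then
\[
(b^{-n}a^{-n}(ab)^{n})^{L(d)}=1\quad\text{for all }a,b\in H.
\]
In addition, the exponent of $H^{\prime}$ divides $nL(\lfloor d/2\rfloor)$.
\end{theorem}

Theorem 1 is an immediate consequence of the first assertion, because
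$H_{q,p^{2}-p-1}$ has class less than $p^{2}$, and $p^{2}$ does not divide
$L(d)$ when $d<p^{2}$. More generally, taking $d=c+1$ and passing to $p$-parts
gives the following.

\begin{corollary}
Let $q$ be a power of $p$ and let $s\geq0$. If $c\leq p^{s+1}-2$ then
$e_{q,c}$ divides $p^{s}$. If $c\leq2p^{s+1}-2$ then $f_{q,c}$ divides
$p^{s}q$, and so does $\exp M(G)$ for every finite group $G$ of exponent $q$
and class at most $c$.
\end{corollary}

With $s=0$ we see that Schur's conjecture is true up to class $2p-2$. This was
shown for $p=3,5,7$ in \cite{vlee2} with the aid of a computer, and recently
for all odd $p$ by Xing and Zheng \cite{xingzheng}, who use collection, regular
$p$-groups and automorphisms which raise the generators to powers. Their
general bound, for odd $p$, is that $\exp M(G)$ divides $q^{s+1}$ when
$c+1\leq(2p-1)p^{s}$. Corollary 3 implies this bound as well.

Most of the length of \cite{vlee2} is taken up with exact values for small
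primes. These are found by computer for a few exponents $q$, and are then
carried over to all higher powers of $p$ by means of an abelian group of
coordinate vectors which does not depend on $q$. For $p=2,3$ this involves
following the exponents of 1375 basic commutators through the collection
process. We keep Vaughan-Lee's idea of an additive model independent of $q$,
but build the model from logarithms. One argument then covers every prime and
every class.

\begin{theorem}
Fix a prime $p$ and an integer $c\geq1$. As $q$ ranges over the powers of $p$
greater than $c$, both $e_{q,c}$ and $f_{q,c}/q$ are constant.
\end{theorem}

So each of the following statements, from Theorems 5--10 of \cite{vlee2},
holds for all the exponents indicated as soon as it holds for the smallest two.

\begin{itemize}
\item For $q=8,16,\ldots$ the pair $(e_{q,c},f_{q,c})$ is $(2,q)$ when
$c\leq3$, is $(4,2q)$ when $4\leq c\leq11$, and is $(8,4q)$ when $c=12$.

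\item For $q=9,27,\ldots$ we have $e_{q,1}=1$, $e_{q,c}=3$ when $2\leq
c\leq11$, and $e_{q,12}=9$. Also $f_{q,c}=q$ when $c\leq8$, and $f_{q,9}=3q$.

\item For $p=5,7$ and $q=p,p^{2},\ldots$ we have $f_{q,c}=q$ when $c\leq2p-2$,
and $f_{q,2p-1}=pq$.
\end{itemize}

The initial cases are finite computations with the $p$-quotient algorithm. We
take these from \cite{vlee2}, and have neither repeated them nor replaced them
by hand proofs. Nor do we reprove the further bounds given there for 2-groups
of class 3 and 3-groups of classes 5 to 8. Our proofs of Theorems 1, 2 and 4
use no computer and no result from \cite{vlee2}. We have corrected one entry in
the list: Theorem 6 of \cite{vlee2} has $e_{3^{k},2}=1$, but the example at the
end of Section 3 shows that the value is 3.

The tools we use are old. The word in the proof of (4) below comes from a
device of Higman (see \cite[Chapter 3]{neumann}), and (4) says that the power
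map is polynomial in the sense of Passi \cite{passi}. Logarithms taken modulo
ring commutators are familiar from the work of Oliver and Taylor on Whitehead
groups (see \cite{oliver}). The passage from a lattice to a group in Section 4
follows Lazard \cite{lazard}.

\section{Some power series}

Let $A$ be the ring of formal power series over $\mathbb{Q}$ in non-commuting
variables $x_{1},\ldots,x_{r}$. By a theorem of Magnus \cite[Chapter 5]{mks}
the units $a_{i}=1+x_{i}$ freely generate a free group $F$, and an element
$w\in F$ lies in $\gamma_{m}(F)$ if and only if $w-1$ has no terms of degree
less than $m$. The elements of $F$ have integer coefficients.

Call two monomials equivalent if one is a cyclic permutation of the other. For
$u,v\in A$ write $u\sim v$ if the coefficients of $u-v$ add up to zero on each
equivalence class. Thus $uv\sim vu$ for all $u,v$. The identity we need is
\begin{equation}
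\log(gh)\sim\log g+\log h\qquad(g,h\in F),
\end{equation}
where $\log(1+t)=t-t^{2}/2+t^{3}/3-\cdots$.

Here is the usual proof. Let $D$ be the derivation of $A$ which multiplies each
monomial by its degree. Since $D(t^{k})\sim kt^{k-1}Dt$ we have $D\log g\sim
g^{-1}Dg$. Therefore
\[
D\log(gh)\sim h^{-1}(g^{-1}Dg)h+h^{-1}Dh\sim D\log g+D\log h,
\]
and (1) follows on dividing the terms of each degree $m\geq1$ by $m$.

\section{Proof of Theorem 1 and Theorem 2}

Let $H$ be as in Theorem 2. Write its centre $Z$ additively, and extend the map
$h\mapsto h^{n}$ to an additive map $\tau:\mathbb{Z}H\rightarrow Z$. We claim
that for $u,v\in\mathbb{Z}H$ and $h,h_{i}\in H$,
\begin{align}
\tau(uv)  &  =\tau(vu),\\
\tau(\varphi(h-1))  &  =\varphi^{\prime}(0)\tau(h)\quad\text{for }\varphi
\in\mathbb{Z}[t],\\
\tau((h_{1}-1)\cdots(h_{m}-1))  &  =0\quad\text{for }m>d.
\end{align}

If $g,h\in H$ then $(gh)^{n}$ and $(hg)^{n}$ are conjugate and central, so they
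are equal. This gives (2). It is enough to check (3) for $\varphi
=(1+t)^{j}$, where it says that $\tau(h^{j})=j\tau(h)$.

For (4), take $F$ of rank $m$ and let $\delta_{i}$ be the endomorphism which
sends $a_{i}$ to 1 and fixes the other generators. Put
\[
w_{0}=(a_{1}\cdots a_{m})^{n},\qquad w_{i}=w_{i-1}\,\delta_{i}(w_{i-1})^{-1}.
\]
The $\delta_{i}$ are commuting idempotents, so $\delta_{j}(w_{i})=1$ for $j\leq
i$. Thus $w_{m}-1$ vanishes when any one variable is set to zero. Each of its
monomials therefore involves all $m$ variables, and $w_{m}\in\gamma_{m}(F)$.
Now $w_{m}$ is a product, in some order, of factors $(\prod_{i\in S}a_{i})^{\pm
n}$, one for each subset $S\subseteq\{1,\ldots,m\}$, the sign being
$(-1)^{m-|S|}$. When we substitute $h_{i}$ for $a_{i}$ these factors become
central, and their product is the left hand side of (4). This element lies in
$\gamma_{m}(H)$, which is trivial.

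The first $d$ terms of $L(d)\log(1+t)$ form a polynomial with integer
coefficients,
\[
\ell_{d}(t)=\sum_{k=1}^{d}(-1)^{k-1}\frac{L(d)}{k}\,t^{k}.
\]
Given $a,b\in H$, substitute $x_{1}=a-1$ and $x_{2}=b-1$ in
\[
\ell_{d}(x_{1}+x_{2}+x_{1}x_{2})-\ell_{d}(x_{1})-\ell_{d}(x_{2}),
\]
and apply $\tau$. Monomials of degree greater than $d$ contribute nothing, by
(4). On each equivalence class of monomials of degree at most $d$ the value of
$\tau$ is constant, by (2), and the coefficients are integers with sum zero, by
(1). So the result is zero. But $x_{1}+x_{2}+x_{1}x_{2}$ becomes $ab-1$, so by
(3) this says that
\[
L(d)\bigl(\tau(ab)-\tau(a)-\tau(b)\bigr)=0.
\]
This is the first assertion of Theorem 2, and Theorem 1 is proved.

\bigskip

The second assertion comes from the same calculation. Let $h\in H^{\prime}$, and
write $h=w(h_{1},\ldots,h_{r})$ with $w\in F^{\prime}$. By (1) the logarithm
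induces a homomorphism from $F$ to the additive group $A/{\sim}$, so $\log
w\sim0$. Put $k=\lfloor d/2\rfloor$. Since $w-1$ has no terms of degree less
than 2, the integer series $\ell_{k}(w-1)$ agrees with $L(k)\log w$ up to
degree $d$. If $I$ is the augmentation ideal of $\mathbb{Z}H$, then $\tau$ is
defined on $\mathbb{Z}H/I^{d+1}$ by (4). The substitution $x_{i}=h_{i}-1$ is a
ring homomorphism from the integer power series to $\mathbb{Z}H/I^{d+1}$, and
it takes $w$ to the image of $h$. Making this substitution in $\ell_{k}(w-1)$
and applying $\tau$, we find as before that $L(k)\tau(h)=0$. So $h^{nL(k)}=1$,
as required.

\bigskip

We end this section with the example promised in the introduction. Let
$V=(\mathbb{Z}/q\mathbb{Z})[t]/(t^{p})$, and form the split extension of $V$ by
an infinite cyclic group $\langle a\rangle$, with $a$ acting as multiplication
by $1+t$. This group has class $p$. As $q$ divides $\binom{q}{k}$ for $0<k<p$,
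we have in $V$
\[
(1+t)^{q}=1,\qquad\sum_{j=0}^{q-1}(1+t)^{ij}=\binom{q}{p}(it)^{p-1}.
\]
So for $v\in V$ the element $(a^{i}v)^{q}$ is the product of $a^{iq}$ and
$\binom{q}{p}(it)^{p-1}v$, both of which are central. If $b$ is the constant
polynomial 1, then $b^{-q}a^{-q}(ab)^{q}=\binom{q}{p}t^{p-1}$, which has order
$p$. Together with Corollary 3, this shows that $e_{q,c}=1$ for $c\leq p-2$ and
$e_{q,c}=p$ for $p-1\leq c\leq p^{2}-2$.

\section{Proof of Theorem 4}

Take $r=2$ in Section 2, write $a,b$ for $a_{1},a_{2}$, and work modulo terms
of degree at least $c+2$. The image of $F$ is then $\Gamma=F/\gamma_{c+2}(F)$,
and it acts on the truncated algebra by $X^{g}=g^{-1}Xg$. All spans in this
section are over the ring $\mathbb{Z}_{(p)}$ of rationals with denominator
prime to $p$. Define
\begin{align*}
\Lambda_{0}  &  =\operatorname{span}\{\log g:g\in\Gamma\},\\
\Lambda_{j+1}  &  =\operatorname{span}\{X^{g}-X:X\in\Lambda_{j},\ g\in\Gamma\}.
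\end{align*}
These modules are $\Gamma$-invariant, so they form a descending chain. Elements
of $\Lambda_{j}$ have no terms of degree less than $j+1$, so $\Lambda_{c+1}=0$.
The chain is defined without reference to $q$.

Let $q>c$ be a power of $p$, and set $K_{0}=\Gamma^{q}$ and $K_{j+1}
=[K_{j},\Gamma]$. Then $H_{q,c}=\Gamma/K_{1}$. We show that $g^{q}\mapsto\log
g$ defines a homomorphism $K_{0}/K_{1}\rightarrow\Lambda_{0}/\Lambda_{1}$ which
preserves the orders of $p$-elements.

Introduce the scaled Lie product $(X,Y)=\frac{q}{p}(XY-YX)$. We first check
that
\begin{equation}
(\Lambda_{j},\Lambda_{0})\subseteq\Lambda_{j+1}.
\end{equation}
Let $g\in\Gamma$ and let $T$ be the operator $X\mapsto X^{g}-X$. Then $1+T$ is
the exponential of the operator $X\mapsto X\log g-(\log g)X$. So for
$X\in\Lambda_{j}$,
\[
(X,\log g)=\sum_{k=1}^{c}(-1)^{k-1}\frac{q}{pk}\,T^{k}X.
\]
Each $T^{k}X$ lies in $\Lambda_{j+1}$, and $\frac{q}{pk}\in\mathbb{Z}_{(p)}$
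because $k<q$. This proves (5).

Next we use the Baker--Campbell--Hausdorff formula with the standard estimate
for its denominators \cite[Chapter II, \S \S 6 and 8]{bourbaki}. The term of
degree $m$ in $\log(e^{X}e^{Y})$ is a combination of left-normed Lie monomials
in $X,Y$ whose coefficients are rationals of $p$-adic valuation at least
$-(m-1)/(p-1)$. In particular $p^{m-1}$ times each coefficient lies in
$\mathbb{Z}_{(p)}$. Hence $q^{-1}\log(e^{qX}e^{qY})-X-Y$ is in the span of the
left-normed scaled products in $X,Y$ which begin with $(X,Y)$. Write
$\theta=q^{-1}\log$. By (5), for $X,Y\in\Lambda_{0}$ and any $i$,
\begin{equation}
(X,Y)\in\Lambda_{i}\quad\text{implies}\quad\theta(e^{qX}e^{qY})\equiv
X+Y\pmod{\Lambda_{i}}.
\end{equation}

It follows from (5) and (6) that $P_{j}=\{e^{qX}:X\in\Lambda_{j}\}$ is a group,
and that $\theta$ induces a homomorphism $P_{j}\rightarrow\Lambda_{j}
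/\Lambda_{j+1}$ with kernel $P_{j+1}$. Suppose that $u=e^{qX}\in P_{j}$ and
$g\in\Gamma$. Then $[u,g]=e^{-qX}e^{qX^{g}}$, and $(-X,X^{g})=(X^{g}-X,X)$ lies
in $\Lambda_{j+2}$. So (6) also gives
\begin{equation}
\theta([u,g])\equiv X^{g}-X\pmod{\Lambda_{j+2}}.
\end{equation}
We deduce that, for every $j$, the group $K_{j}$ is contained in $P_{j}$ and
its image spans $\Lambda_{j}/\Lambda_{j+1}$. For $j=0$ this holds because
$\theta(g^{q})=\log g$. The step from $j$ to $j+1$ is (7), since the linear
maps $X\mapsto X^{g}-X$ take $\Lambda_{j+1}$ into $\Lambda_{j+2}$.

In particular $\theta$ induces a homomorphism $K_{0}/K_{1}\rightarrow
\Lambda_{0}/\Lambda_{1}$ with kernel $(K_{0}\cap P_{1})/K_{1}$. Let $u\in
K_{0}\cap P_{j}$, where $j\geq1$. The image of $K_{j}$ is an additive subgroup
which spans $\Lambda_{j}/\Lambda_{j+1}$, so on clearing denominators we find an
integer $m$ prime to $p$ with $u^{m}\in K_{j}P_{j+1}$. Hence
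\[
u^{m}\in K_{1}(K_{0}\cap P_{j+1}).
\]
Since $P_{c+1}=1$, repeating this shows that every element of the kernel has
finite order prime to $p$. So our homomorphism preserves the orders of
$p$-elements.

Both $b^{-q}a^{-q}(ab)^{q}$ and $[b,a]^{q}$ are $p$-elements of $K_{0}/K_{1}$.
The first has order $e_{q,c}$. The second has order $f_{q,c}/q$, since $[b,a]$
already has order $q$ in the group of $3\times3$ unitriangular matrices over
$\mathbb{Z}/q\mathbb{Z}$, which is an image of $H_{q,c}$. Therefore $e_{q,c}$
and $f_{q,c}/q$ are the orders in $\Lambda_{0}/\Lambda_{1}$ of
\[
\log(ab)-\log a-\log b\qquad\text{and}\qquad\log[b,a].
\]
Neither of these orders depends on $q$, and Theorem 4 follows.

\begin{thebibliography}{99}

\bibitem{bayes74} A.J. Bayes, J. Kautsky and J.W. Wamsley, \emph{Computation in
nilpotent groups (application)}, Lecture Notes in Math. 372, Springer, 1974,
82--89.

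\bibitem{bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters
1--3}, Springer, 1989.

\bibitem{lazard} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math.
IH\'{E}S \textbf{26} (1965).

\bibitem{mks} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group
theory}, second edition, Dover, 1976.

\bibitem{moravec2007} P. Moravec, \emph{Schur multipliers and power
endomorphisms of groups}, J. Algebra \textbf{308} (2007), 12--25.

\bibitem{neumann} H. Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem{oliver} R. Oliver, \emph{Whitehead groups of finite groups}, London
Math. Soc. Lecture Note Series 132, Cambridge University Press, 1988.

\bibitem{passi} I.B.S. Passi, \emph{Group rings and their augmentation ideals},
Lecture Notes in Math. 715, Springer, 1979.

\bibitem{vlee1} M. Vaughan-Lee, \emph{Schur's exponent conjecture ---
counterexamples of exponent 5 and exponent 9}, Int. J. Group Theory
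\textbf{10} (2021), 167--173.

\bibitem{vlee2} M. Vaughan-Lee, \emph{Schur's exponent conjecture II},
arXiv:2111.11098 (2021).

\bibitem{xingzheng} Z. Xing and S. Zheng, \emph{Schur multiplier exponents of
finite $p$-groups: bounds and critical-class phenomena}, arXiv:2611.11865
(2026).

\end{thebibliography}

\end{document}
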